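# Cycloids and Beats of Vortices in Two-Dimensional Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of $N$ non-planar vortices in a classical easy-plane ferromagnet is derived, with error bounds, from the nonlinear Landau–Lifshitz equation without damping. The sample has an arbitrary smooth, simply connected shape. It carries finitely many magnon modes, whose energy may be comparable to the vortex interaction energy. The result holds on the time scale of the vortex orbits, on any interval before the first collision.

The mean trajectories obey the Thiele equation. Each core oscillates about its mean trajectory, and the oscillation is determined with an error much smaller than the core radius. The magnon amplitudes obey an explicit linear equation along the orbits, which describes the beats. For a vortex near the center of a circular system, the known parameters of the third-order equation of motion are recovered.

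## 1 Introduction

Many layered magnets have an easy plane and are modelled by the classical anisotropic Heisenberg model. For weak anisotropy $\delta$ the vortex core radius $r_v=1/(2\sqrt\delta)$ is large and the continuum limit applies. We measure lengths in units of the sample size $L$ and times in units of $L^2/JS$, and put $\varepsilon=r_v/L$. The energy and the Landau–Lifshitz equation with free boundaries are
$$H[S]=\frac12\int_\Omega|\nabla S|^2+\varepsilon^{-2}S_z^2,\qquad |S|=1,\tag{1}$$
$$\partial_tS=S\times h-\alpha S\times(S\times h),\qquad h=\Delta S-\varepsilon^{-2}S_z\hat z,\qquad \partial_\nu S=0.\tag{2}$$
Our interest is in $\alpha=0$. A very small damping is admitted because it guarantees the existence of solutions.

The model has two kinds of excitations. Magnons have periods of order $\varepsilon$. Non-planar vortices, with vorticity $q=\pm1$ and polarization $p=\pm1$, travel through the sample in times of order one. If their shape is taken to be rigid, they obey the Thiele equation [2], with gyrovector $G=2\pi qp$.

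Simulations show cycloids and beats superimposed on the Thiele trajectories. Mertens and Bishop [1] review two explanations.

1. A generalized travelling wave ansatz gives a third-order equation of motion with a mass $M$ and a third-order gyrocoefficient $A$ [3]. It predicts $M\sim\ln L$, whereas the observed mass does not depend on $L$.
2. The cycloids accompany a doublet of magnon modes. Linearization about a vortex at the center of a disk gives the observed $A$ and $M$ [4].

The second approach was continued in [5], where the cycloid amplitudes were calculated from conservation laws, and in [6,7]. These theories have no error bounds. The beat frequency is only $O(\varepsilon)$ relative to the magnon frequency, and during one beat the vortices move across the sample. Linearization about a static vortex therefore does not control the general case.

Rigorous derivations of the Thiele equation assume either vanishing excess energy [8,9] or a damping of order $1/\ln(1/\varepsilon)$ [10]. Both assumptions remove the magnons. Moreover, the vortices are located only up to $o(1)$, while the cycloids have size $\varepsilon$. For the related Gross–Pitaevskii equation in the plane, much finer asymptotics are known [11], but only for solutions whose wave field is the small radiation emitted by the vortices.

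Here the Thiele motion, the cycloids and the beats are derived together from (2), with magnons of order-one energy. Section 2 states the result, section 3 proves it, and section 4 compares it with earlier work.

The proof uses several known tools: the vorticity conservation law [13], its combination with an excess-energy estimate [14], modulated collective variables [15], and averaging over fast waves [16]. Lemma 1(a) adapts the stability argument for Ginzburg–Landau vortices [17]. The main additional step is to show that the deformations of the cores average out (Lemma 3).

## 2 Collective Variable Theory at Zero Temperature

### 2.1 Thiele equation

Let $\Omega$ be smooth, bounded and simply connected, and write $(a_1,a_2)^\perp=(-a_2,a_1)$. In polar coordinates $(r,\chi)$ of $y\in\mathbb R^2$, the static vortex with charges $q_j,p_j$ is
$$U_j=(\sin\Theta\cos q_j\chi,\ \sin\Theta\sin q_j\chi,\ p_j\cos\Theta),\qquad (r\Theta')'=(r^{-1}-r)\sin\Theta\cos\Theta .$$
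The profile satisfies $\Theta(0)=0$ and $0<\Theta<\pi/2$ for $r>0$, and $\cos\Theta$ decays exponentially together with its derivatives [12]. Since $r\Theta'$ vanishes at both ends, first rising and then falling, $\Theta'>0$.

For positions $X=(X_1,\dots,X_N)$ let $(d_j,\chi_j)$ be polar coordinates about $X_j$, and let $d=\min_j d_j$. Let $\phi_X$ be $\sum q_j\chi_j$ plus the harmonic function of zero mean that makes $\partial_\nu\phi_X=0$. Put
$$u_j(X)=\nabla(\phi_X-q_j\chi_j)(X_j).$$
The finite part $W(X)$ of $\frac12\int|\nabla\phi_X|^2$ is the Coulomb energy, and $\nabla_jW=2\pi q_ju_j^\perp$. The Thiele equation reads
$$\dot b_j=p_ju_j(b)\tag{3}$$
and conserves $W$.

We fix a solution on $[0,T]$ and a number $r_0>0$ such that the disks of radius $3r_0$ about the $b_j(t)$ are disjoint and lie in $\Omega$.

### 2.2 Coupling to magnons

Let $e_k$ be real orthonormal Neumann eigenfunctions, $-\Delta e_k=\lambda_k^2e_k$ with $\lambda_k>0$. Let $\mathcal K$ be a finite set of indices consisting of complete eigenspaces. The complex amplitudes $Z_k$, $k\in\mathcal K$, have arbitrary initial values and evolve by
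$$\boxed{\ \dot Z_k=\frac1{2\lambda_k^2}\sum_{l:\,\lambda_l=\lambda_k}\ \sum_{j=1}^NG_j\,(\nabla e_k\times\nabla e_l)(b_j(t))\,Z_l\ }\tag{4}$$
where $G_j=2\pi q_jp_j$. The matrix is real and antisymmetric, so $\sum|Z_k|^2$ is constant on each eigenspace. The magnon fields are
$$\Phi=\sum_{\mathcal K}\lambda_k^{-1}\mathrm{Re}(Z_ke^{-i\lambda_kt/\varepsilon})\,e_k,\qquad \Pi=\sum_{\mathcal K}\mathrm{Im}(Z_ke^{-i\lambda_kt/\varepsilon})\,e_k .$$
They satisfy $\varepsilon\partial_t\Phi=\Pi+O(\varepsilon)$ and $\varepsilon\partial_t\Pi=\Delta\Phi+O(\varepsilon)$.

### 2.3 Main result

Let $\kappa$ be a smooth cutoff, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Given $X$ and a constant phase $\vartheta$, let $n$ be the unit vector field with
$$n_z=\sum_jp_j\,\kappa(d_j/r_0)\cos\Theta(d_j/\varepsilon),\qquad\text{azimuth }\ \phi_n=\phi_X+\Phi+\vartheta .$$
We measure the distance of $S$ from this ansatz by
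$$\mathcal N=\|S-n\|_{H^1}+\|(S_z-n_z)/\varepsilon-\Pi\|_{L^2}.$$
A solution is called strong if it is locally bounded in time with values in $H^2$.

**Theorem.** *Fix the data above and $0<s\le10^{-3}$. Let $\varepsilon$ be sufficiently small and $0\le\alpha\le\varepsilon^{10}$. Let $S$ be a strong solution of (2) on $[0,t_*)$, $t_*\le T$, with $\mathcal N\le\varepsilon^s$ at $t=0$ for $X=b(0)$, $\vartheta=0$.*

*Then there are Lipschitz functions $X(t),\vartheta(t),\bar X(t)$ such that, for all $t<t_*$, we have $\mathcal N\le\varepsilon^{s/3}$ and*
$$X_j=\bar X_j-\varepsilon p_j\sum_{k\in\mathcal K}\lambda_k^{-2}\,\mathrm{Im}(Z_ke^{-i\lambda_kt/\varepsilon})\,\nabla e_k(b_j)+O(\varepsilon^{1+s/3}),\tag{5}$$
$$|\bar X_j-b_j|+|\dot{\bar X}_j-\dot b_j|=O(\varepsilon^{s/3}).\tag{6}$$

**Corollary.** *Let the initial state also be smooth, with $\partial_\nu S=0$. For $0<\alpha\le\varepsilon^{10}$ the solution is strong on all of $[0,T]$. For $\alpha=0$ there is a weak solution on $[0,T]$ with the same conclusions.*

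Thus the vortices oscillate with amplitudes of order $r_v$ and velocities comparable to the Thiele velocity. The description holds for a number of magnon periods of order $L/r_v$.

## 3 Derivation

We put $\ell=\ln(1/\varepsilon)$, $R=\varepsilon^{-1/4}$ and $\langle r\rangle=1+r$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$. Until step 8 we take $\alpha=0$.

### Step 1: Stability of a static vortex

By reflection we may take $q=p=1$. Let $\mathcal L=-\Delta+\hat z\hat z^T-|\nabla U|^2-U_z^2$. On tangent fields $\zeta=f\hat\Theta+g\,\hat z\times U$ its quadratic form is
$$Q(\zeta)=\int|\nabla f|^2+(r^{-2}-1)\cos2\Theta\,f^2+\sin^2\Theta\,|\nabla g|^2+2r^{-2}\sin2\Theta\,f\,\partial_\chi g .$$
We use the norm
$$\|\zeta\|_*^2=\|\zeta\|^2_{H^1(r<2)}+\int_{r>1}|\nabla f|^2+f^2+|\nabla g|^2 .$$
The zero modes are $\zeta_1=\partial_1U$, $\zeta_2=\partial_2U$ and $\zeta_3=\hat z\times U$. They are removed by the constraints
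$$\int\kappa(r)\,\zeta\cdot\zeta_i=0,\qquad i=1,2,3.\tag{7}$$

**Lemma 1.** *(a) Under (7), $Q(\zeta)\ge c\|\zeta\|_*^2$.*

*(b) Let $F=F_z\hat z+F'$ be smooth, with $F_z=O(r^{-2})$ and $F'$ exponentially decaying. There is a tangent field $\zeta$ with*
$$\mathcal L\zeta=F+\textstyle\sum c_i\kappa\zeta_i+\beta U,$$
*where $f,\nabla f,\nabla g=O(r^{-2})$, $g=O(r^{-1})$ and $\beta=O(r^{-3})$.*

*Proof.* (a) The angular harmonics $m$ decouple. For $m=0$ the form in $g$ vanishes only on constants. The operator acting on $f$ maps $r\Theta'>0$ to $\sin2\Theta>0$, so the form in $f$ is positive.

For $m\ge1$ put $f=f_m\cos m\chi$ and $g=-g_m\sin m\chi$; the other parity is identical. For $m=1$, the substitution $f_1=\tilde f\Theta'$, $g_1=\tilde g/r$ gives
$$Q=\pi\int\big[\Theta'^2\tilde f'^2+r^{-2}\sin^2\Theta\,\tilde g'^2+r^{-3}\Theta'\sin2\Theta\,(\tilde f-\tilde g)^2\big]r\,dr .$$
This vanishes only for a translation. For $m\ge2$, $Q$ exceeds the $m=1$ form of the same radial functions by at least
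$$\pi(m-1)^2\int(f_m^2+g_m^2\sin^2\Theta)\,dr/r .$$
So $Q\ge0$, with kernel spanned by the $\zeta_i$. Since $Q$ differs by weakly continuous terms from a form equivalent to $\|\cdot\|_*^2$, compactness gives (a).

(b) The Lax–Milgram theorem under (7) gives a smooth solution of finite norm. For large $r$ the equations are
$$-\Delta f+(1+O(r^{-2}))f=O(r^{-2}),\qquad \Delta g=O(e^{-cr}).$$
The comparison principle and interior estimates give the decay of $f$ and $\nabla f$. As $g$ has finite Dirichlet integral, $g=\text{const}+O(1/r)$ and $\nabla g=O(r^{-2})$. We remove the constant by subtracting a multiple of $\zeta_3$. Finally, $\mathcal L\zeta\cdot U=2\nabla\zeta\cdot\nabla U+2\zeta_zU_z=O(r^{-3})$. ∎

### Step 2: Collective variables and the energy

Let $\mathsf R_\theta$ denote rotation about $\hat z$. We choose $X_j(t)$ and $\theta_j(t)$ so that
$$M_j(y,t):=\mathsf R_{-\theta_j}S(X_j+\varepsilon y,t)=U_j+V_j,\qquad V_j\text{ satisfies (7)}.$$
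Write
$$v=S-n,\qquad \eta=S_z-n_z=\varepsilon(\Pi+w),\qquad \varrho=1-\textstyle\sum_j\kappa(d_j/\varepsilon).$$
For $d\ge\varepsilon$ put $\xi=\mathcal A(\mathsf R_{-\phi_n}S)$. Here $\mathcal A$ is a smooth function on the sphere that equals the azimuth near the arc $\{S_y=0,\ S_x\ge\sin\Theta(1)\}$. We fix $\vartheta$ by $\int\varrho\xi=0$. These choices are possible by the implicit function theorem while $\mathcal N\le\varepsilon^{s/4}$.

The quantities to be estimated are
$$z_k=\lambda_k\int\varrho\xi e_k+i\int we_k,\qquad D=\varepsilon^s+|X-b|+\sum_{\mathcal K}|z_k| .$$
Initially $D\lesssim\varepsilon^s$. We work on the maximal interval on which $\mathcal N+D\le\varepsilon^{s/4}$. Since $\int S_z$ is conserved, $\int w=O(\varepsilon^s)$ there.

By the Sobolev inequalities, the set $\mathcal B=\{|v|>\varepsilon^{s/8}\}$ has area at most $\varepsilon^{100}$. Hence integrands that are at most linear in $\nabla S$, with coefficients at most $\varepsilon^{-20}$, are negligible on $\mathcal B$. Outside $\mathcal B$ the azimuth of $S$ is $\phi=\phi_n+\xi$.

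**Lemma 2.** *We have $\mathcal N^2\lesssim\ell^CD$ and*
$$\int_{d>\varepsilon}|\nabla\xi|^2+\int(w^2+|\nabla\eta|^2)+\int_{\mathcal B}|\nabla S|^2+\sum_j\int_{r<2R}\Big(\frac{|V_j|^2}{\langle r\rangle^3}+\frac{|\nabla V_j|^2}{\langle r\rangle}\Big)dy\lesssim D.\tag{8}$$

*Proof.* Let $\mathcal R$ be the tangential part of $-\Delta n+\varepsilon^{-2}n_z\hat z$. Since $n\cdot v=-|v|^2/2$, we have exactly
$$H[S]=H[n]+\int\mathcal R\cdot v+\tfrac12Q_n(v),$$
$$Q_n(v)=\int|\nabla v|^2+\varepsilon^{-2}v_z^2-(|\nabla n|^2+\varepsilon^{-2}n_z^2)|v|^2 .$$
Substituting the ansatz gives
$$H[n]=\text{const}(\varepsilon)+W(X)+\tfrac12\int|\nabla\Phi|^2+O(\varepsilon),$$
$$\mathcal R=-\Delta\Phi\;\hat z\times n+O(\varepsilon^{-1}e^{-cd/\varepsilon}).$$
Therefore $\int\mathcal R\cdot v=-\int\varrho\xi\Delta\Phi+O(\varepsilon+\mathcal N^3)=O(D+\mathcal N^3)$. For $v'=v-\varepsilon\Pi\hat z$,
$$Q_n(v)=Q_n(v')+\int\Pi^2+2\int\Pi w+O(\varepsilon\ell),\qquad \int\Pi w=O(D).$$
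The quantities $W(b)$ and $\int|\nabla\Phi|^2+\Pi^2=\sum|Z_k|^2$ are constant, and $H$ does not increase. Comparing with the same identity at $t=0$, we find
$$Q_n(v')\lesssim D+\mathcal N^3 .$$

Call an error *harmless* if it is $O(\ell^C(\varepsilon^{s/8}\mathcal N^2+\varepsilon^{1/2}))$. Split $v'=\zeta+\sigma n$ with $\zeta$ tangent and $\sigma=-|v|^2/2-\varepsilon\Pi n_z$. Then $Q_n(\sigma n)=\int|\nabla\sigma|^2$. The cross term is bounded by a multiple of
$$\int(|\nabla\sigma||\zeta|+|\sigma||\nabla\zeta|)|\nabla n|+\varepsilon^{-2}|\sigma\zeta_zn_z| .$$
It is harmless, because $|v|\le\varepsilon^{s/8}$ outside $\mathcal B$ and Hardy's inequality gives $\int|v|^2/(d+\varepsilon)^2\lesssim\ell^2\mathcal N^2$.

Write $\zeta=f\hat\Theta+g\,\hat z\times n$. Up to a rotation, second-order terms and $O(\varepsilon\langle r\rangle)$, the field $V_j$ equals $\zeta-\tilde\theta_j\,\hat z\times n$ for a constant $\tilde\theta_j$. So the latter satisfies (7) up to $O(\ell^C\mathcal N^2+\varepsilon)$. Let $\|\zeta\|^2$ be the sum of the squared $H^1(r<2)$ norms of these fields and of
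$$\int_{d>\varepsilon}|\nabla f|^2+\varepsilon^{-2}f^2+|\nabla g|^2 .$$

Among the dyadic annuli between $d_j=\varepsilon^{1/2}$ and $d_j=\varepsilon^{1/4}$, one carries at most $C\|\zeta\|^2/\ell$. On that annulus we cut off $f$, and $g$ minus its mean. By Poincaré's inequality this costs $O(\|\zeta\|^2/\ell)$.

Inside the annulus, $Q_n$ agrees with the form $Q$ up to harmless errors, and Lemma 1(a) applies. Outside, the density of $Q_n$ is $|\nabla f|^2+|\nabla g|^2+(\varepsilon^{-2}-|\nabla\phi_n|^2)f^2$ up to exponentially small terms. Consequently
$$\|\zeta\|^2+\|\nabla\sigma\|_{L^2}^2\lesssim D+\text{harmless errors}.$$
Poincaré's and Hardy's inequalities, with $\int\varrho\xi=0$, give $\mathcal N^2\lesssim\ell^C(\|\zeta\|^2+\|\nabla\sigma\|_{L^2}^2+\varepsilon^2)$. This absorbs the harmless errors.

Outside $\mathcal B$, the terms in (8) differ by harmless errors from their linearizations, which $\|\zeta\|^2$ controls. On $\mathcal B$, $\nabla S$ is controlled by $\nabla\zeta$ and $\nabla\sigma$. ∎

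It follows that
$$\int_{d>\varepsilon}\frac{\eta^2}{d^2}+\int_{r<2R}V_{j,z}^2\,dy\lesssim D,\qquad\int_{r<2R}\frac{|V_j|^2}{\langle r\rangle^2}\,dy\lesssim\ell^CD.\tag{9}$$
Dropping the index $j$, equation (2) becomes
$$\varepsilon^2\partial_tV=-U\times\mathcal LV+V\times(\Delta V-V_z\hat z)+\varepsilon\dot X\cdot\nabla M-\varepsilon^2\dot\theta\,\hat z\times M.\tag{10}$$
Testing with $\kappa\zeta_i$ gives
$$\varepsilon|\dot X_j|+\varepsilon^2|\dot\theta_j|\lesssim\sqrt D.\tag{11}$$

A *core term* $\mathcal C$ is a finite sum of integrals $\int\kappa(r/R)\,F\cdot V_j\,dy$ with smooth time-dependent coefficients. Here $F$ is as in Lemma 1(b) and does not depend on $\varepsilon$. By (8) and (9), $|\mathcal C|\lesssim\sqrt D$. Core terms arise in three ways.

- By Taylor expansion, an exponentially localized integral of a smooth function of $M_j$, or of such a function times $\nabla M_j$, equals its value at $U_j$ plus $\mathcal C+O(D)$.
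- An exponentially localized linear functional of $\xi$ that annihilates constants is $\mathcal C+O(D)$. Indeed, outside $\mathcal B$, $\xi$ is a constant plus a linear function of $V_j$, up to $O(|V_j|^2+\varepsilon r)$.
- An integral of $V_{j,z}$ with weight $O(r^{-2})$ is $\mathcal C+O(1/R)$.

In the coefficient of a core term we may replace $X_j$ by $b_j$ at a cost $O(D)$.

### Step 3: Guiding centers

Fix one vortex and drop its index. For a constant vector $a$ put
$$\psi=a\cdot(x-b)\,\kappa(|x-b|/r_0),\qquad\tau=\nabla^\perp\psi .$$
The field $\tau$ is divergence-free, and constant near the core. The gyrovector density $\omega=S\cdot(\partial_1S\times\partial_2S)$ obeys [13]
$$\frac d{dt}\int\psi\omega=\int\partial_t\psi\;\omega-\int\nabla\tau:(\nabla S\otimes\nabla S).\tag{12}$$

Away from the pole $-p\hat z$, we have $\omega=\mathrm{curl}[(p-S_z)\nabla\phi]$. This formula can be used up to negligible errors, for the following reason.

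On the support of $\psi$, the cap $\{pS_z<-\frac12\}$ is reached only on $\mathcal B$. By (8) the image of $S$ covers an area $O(D)$ of it. Choose a smooth, uniformly bounded density of mass $4\pi$ in the uncovered open part. The area form minus this density has a bounded primitive that equals $(p-S_z)\,d\phi$ outside the cap. Its pullback has curl $\omega$, and on $\mathcal B$ it is linear in $\nabla S$.

We therefore expand $-\int(p-S_z)\,\tau\cdot\nabla\phi$, splitting it with $\varrho$ and $1-\varrho$.

- The leading term is $-p\int\tau\cdot\nabla\phi_X=G\psi(X)$.
- The static corrections at the core are $O(\varepsilon^2)$, since $\nabla\chi$ is odd.
- The remaining part with weight $1-\varrho$ is $\varepsilon\mathcal C+O(\varepsilon D)$.
- So is $-\int\varrho(p-n_z)\tau\cdot\nabla(\Phi+\xi)=\int(\Phi+\xi)\,\tau\cdot\nabla[\varrho(p-n_z)]$.

Only the term containing $\eta$ is left, and
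$$\int\psi\omega=G\,a\cdot(X-b)+\varepsilon(P+P_1+\mathcal C)+O(\varepsilon D),\tag{13}$$
$$P=\int\Pi\,\tau\cdot\nabla(\phi_b+\Phi),\qquad P_1=\int\varrho\,[w\,\tau\cdot\nabla(\phi_X+\Phi)+\Pi\,\tau\cdot\nabla\xi].$$
The same expansion gives $\int\partial_t\psi\,\omega=-G\,a\cdot\dot b+O(\varepsilon)$.

Define the guiding center $Y$ by $G\,a\cdot(Y-b)=\int\psi\omega-\varepsilon P$. Then
$$G\,a\cdot(Y-X)=\varepsilon(P_1+\mathcal C+O(D)),\qquad|X-Y|\lesssim\varepsilon\sqrt{\ell D}.\tag{14}$$

Let $\mathcal T$ be the symmetric bilinear form with $\mathcal T(F,F)=-\int\nabla\tau:(\nabla F\otimes\nabla F)$. With $F=\phi_b+\Phi$, the last term of (12) is $\mathcal T(F,F)+2\mathcal T(F,\xi)+O(D)$. Integrating by parts outside a shrinking circle about $b$ gives
$$\mathcal T(F,F)=2\pi q\,a\cdot(u(b)+\nabla\Phi(b))+\int\Delta\Phi\;\tau\cdot\nabla F .$$
The last integral equals $\varepsilon\dot P+O(\varepsilon)$, because $\int\Pi\,\tau\cdot\nabla\Pi=0$. Hence
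$$G\,a\cdot\dot Y=2\pi q\,a\cdot(u(b)+\nabla\Phi(b))+2\mathcal T(\phi_b+\Phi,\xi)+O(D).\tag{15}$$
In particular $|\dot Y|\lesssim1$.

### Step 4: Equations for the magnon field

In polar variables, (2) reads
$$\partial_tS_z=\mathrm{div}[(1-S_z^2)\nabla\phi],$$
$$\partial_t\phi=(\varepsilon^{-2}-|\nabla\phi|^2)S_z-\mathrm{div}\frac{\nabla S_z}{1-S_z^2}+\frac{S_z|\nabla S_z|^2}{(1-S_z^2)^2}.$$
Test the second equation with a function $g$ supported in $d\ge\varepsilon$ and satisfying $|g|+d|\nabla g|\lesssim1$. Since $\mathcal A$ is smooth, the weak form is at most quadratic in $\nabla S$. The quadratic terms have bounded coefficients, so $\mathcal B$ contributes $O(D)$.

The right side vanishes for the static vortex. Expanding about it, and using $|\nabla\phi_n|^2=\sum d_j^{-2}+O(1/d)$, we get
$$\int g\,\partial_t\phi=\int g\Big(\varepsilon^{-2}-\sum_jd_j^{-2}\Big)\eta+\int\nabla g\cdot\nabla\eta+\mathcal E+O(D).\tag{16}$$
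Here $\mathcal E$ is linear in $\eta,\nabla\eta,\nabla\xi$ and exponentially localized at the cores. The omitted terms are bounded by integrals of $|\nabla\eta|^2+|\nabla\xi|^2+\eta^2/d^2$ and of $(|\eta|+|n_z|)/d$. These are $O(D)$ by (8) and (9).

Taking $g=\varrho$ shows that $|\dot\vartheta|\lesssim1/\varepsilon$.

Next take $g=\varrho e$, where $e$ is smooth with $\int e=0$ and $\partial_\nu e=0$. Since $\Delta\partial_{X_j}\phi_X=-2\pi q_j\nabla^\perp\delta_{X_j}$, Green's formula gives
$$\int e\,\partial_{X_j}\phi_X=2\pi q_j\nabla^\perp(\Delta^{-1}e)(X_j).$$
By oddness, inserting $\varrho$ changes this by $O(\varepsilon^2)$. Likewise $\int e(\Phi+\xi)\nabla\varrho=O(\varepsilon\sqrt D)$, so by (11) the motion of the cutoff costs $O(D)$. Also $\dot\vartheta\int\varrho e=O(\varepsilon)$. Thus
$$\frac d{dt}\int\varrho e(\Phi+\xi)=\frac1\varepsilon\int e(\Pi+w)-2\pi\sum_jq_j\dot X_j\cdot\nabla^\perp\Delta^{-1}e(X_j)+\mathcal C+O(D).\tag{17}$$

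Now test the equation for $S_z$ with $e$, and split the current with $\varrho$.

- We have $\int\nabla\phi_X\cdot\nabla e=0$, and the static core corrections are $O(\varepsilon^2)$ by oddness.
- The other terms containing $1-\varrho$, $\nabla\varrho$ or $n_z$ are $\varepsilon\mathcal C+O(\varepsilon D)$.
- The remaining error is at most a multiple of $\int_{d>\varepsilon}\eta^2(d^{-1}+|\nabla\xi|)\lesssim\varepsilon D$.

Hence
$$\frac d{dt}\int e(\Pi+w)=\frac1\varepsilon\int\varrho(\Phi+\xi)\Delta e-\frac1\varepsilon\frac d{dt}\int e\,n_z+\mathcal C+O(D).\tag{18}$$
The second term on the right has the form $\varepsilon\dot X\cdot F(X)$ with $F$ smooth. In (17) and (18), all constants are bounded by a multiple of $\|e\|_{C^4}$.

### Step 5: Averaging over the core deformations

The core terms have size $\sqrt D$, which is too large for Gronwall's inequality. We show that their time averages are smaller.

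A *multiplier* is a function $c(t)=c_0(t)e^{i\mu t/\varepsilon}$, with $c_0$ smooth and $\mu$ real, both independent of $\varepsilon$. We write $F\approx F'$ if, for every multiplier,
$$\Big|\int_0^tc\,(F-F')\Big|\lesssim\varepsilon^s+\sqrt\ell\int_0^tD .$$
We write $F\approx_*F'$ if this holds for $\mu=0$ and for $\mu=\lambda_k$, $k\in\mathcal K$. Integration by parts gives two rules.

(i) If $F\approx0$ and $|F|\lesssim\varepsilon^{-1/2}$, then $\varepsilon\dot F\approx0$. The same holds for $\approx_*$.

(ii) If $F(X,t)$ and its first derivatives are $O(\varepsilon^{-1/2})$, then $\varepsilon\dot X\cdot F(X,t)\approx0$.

For (ii), replace $F(X,t)$ by $F(Y,t)$, write $\dot X=\dot Y+\frac d{dt}(X-Y)$, and use (11) and (14).

We also have $\ell\varepsilon^2\dot\theta_j\approx0$, because $\theta_j-\vartheta$ is bounded and $|\dot\vartheta|\lesssim1/\varepsilon$.

**Lemma 3.** *Every core term satisfies $\mathcal C\approx0$.*

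*Proof.* Take $\zeta$ from Lemma 1(b), and test (10) with $\Gamma=\kappa(r/R)\,\zeta\times U$. The left side is $\varepsilon\frac d{dt}O(\varepsilon R)\approx0$.

The linear term is $\int V\cdot\mathcal L(\kappa(r/R)\zeta)$, and it equals $\mathcal C+O(D)$. Indeed, the constraints remove the terms with $c_i$. The term with $\beta$ is $O(D)$, because $V\cdot U=-|V|^2/2$. The commutator with the cutoff is $O(R^{-3})$ and contributes $O(R^{-1/2}\sqrt D)=O(D)$.

The in-plane part of $\Gamma$ and all of $\nabla\Gamma$ are $O(r^{-2})$. By (8), (9) and (11), the terms
$$\int\nabla\Gamma\cdot(V\times\nabla V),\qquad\int V_z\,\Gamma\cdot(V\times\hat z),\qquad\varepsilon\dot X\cdot\int\Gamma\cdot\nabla V$$
are therefore $O(D)$. In the last one, the $z$-component is integrated by parts.

Up to exponentially small terms, the in-plane part of $\Gamma$ is parallel to $\hat z\times U$. Using $V\cdot U=-|V|^2/2$ again,
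$$|\Gamma\cdot(\hat z\times V)|\lesssim\langle r\rangle^{-2}|V|^2+e^{-cr}|V| .$$
So the corresponding term in (10) is $O(\ell^CD^{3/2}+D)=O(D)$.

The remaining terms are $\varepsilon\dot X$ and $\varepsilon^2\dot\theta$ times constants of size $O(\ell)$, and both are $\approx0$. ∎

### Step 6: Averaging over the non-resonant magnons

Call $g(x,t)$ *slow* if $\partial_\nu g=0$, $\|g\|_{L^1}\lesssim1$ and $\|g\|_{C^4}+\|\partial_tg\|_{C^4}\lesssim\varepsilon^{-1/4}$. Multiply (17) and (18) by $\varepsilon$, subtract the equations for $\Phi$ and $\Pi$, and use (ii). For $g$ of zero mean with these $C^4$ bounds and $\partial_\nu g=0$, this gives
$$\varepsilon\frac d{dt}\int\varrho\xi g\approx\int wg,\qquad\varepsilon\frac d{dt}\int wg\approx\int\varrho\xi\,\Delta g.\tag{19}$$

**Lemma 4.** *For slow $g$, we have $\int\varrho\xi g\approx_*0$ and $\int wg\approx_*0$.*

*Proof.* Let $g_0$ be the projection of $g$ onto the constants and the $e_k$, $k\in\mathcal K$. It contributes $O(D)$ to both integrals.

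Since $\mathcal K$ consists of complete eigenspaces, the Neumann problem $(\Delta+\mu^2)g'=g-g_0$ has a solution of zero mean with the same $C^4$ bounds. By (19),
$$\Big(\varepsilon\frac d{dt}+i\mu\Big)\Big(\int wg'-i\mu\int\varrho\xi g'\Big)\approx\int\varrho\xi(g-g_0).$$
After multiplication by $c_0e^{i\mu t/\varepsilon}$, the left side has time integral $O(\varepsilon^{3/4})$. This proves the first claim. The second follows from (19) and (i). ∎

**Lemma 5.** $\dot X_j\approx_*p_j\,(u_j(b)+\nabla\Phi(b_j,t))$.

*Proof.* By (14), (15), Lemma 3 and (i), it suffices to prove
$$2\mathcal T(\phi_b+\Phi,\xi)-\varepsilon\dot P_1\approx_*0 .$$
For $F$ smooth on the support of $\nabla\tau$, integration by parts gives
$$2\mathcal T(F,\xi)=\int\xi\,[\Delta(\tau\cdot\nabla F)-\tau\cdot\nabla\Delta F].$$

*Magnon part.* The terms of $P_1$ containing $\Phi$ or $\Pi$ equal $\int w\,\tau\cdot\nabla\Phi-\int\varrho\xi\,\tau\cdot\nabla\Pi+O(D)$. The test functions are sums of multipliers times slow functions of zero mean. By (19), $\varepsilon\frac d{dt}$ of this expression is
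$$\approx\int\varrho\xi\,[\Delta(\tau\cdot\nabla\Phi)-\tau\cdot\nabla\Delta\Phi]=2\mathcal T(\Phi,\xi).$$
The two terms $\pm\int w\,\tau\cdot\nabla\Pi$ have cancelled here. So the magnon part drops out.

*Vortex part.* Lemma 4 gives $\mathcal T(\phi_b,\xi)\approx_*0$. By (i), it remains to show that $\int\varrho w\,\tau\cdot\nabla\phi_X\approx_*0$.

Put $\rho=\varepsilon^{1/100}$ and $g_1=\kappa(d_j/\rho)\,\tau\cdot\nabla\chi_j$. The function $\tau\cdot\nabla\phi_X-q_jg_1$ is smooth. It becomes slow when $X$ is replaced by $Y$, at a cost $O(\varepsilon\rho^{-2})$, so Lemma 4 applies to it.

For the singular part, use (16) with $g=\varepsilon\varrho g_1$. This is an odd function of $x-X_j$, of size $O(1/r)$ in the core variable. The right side of (16) is
$$\int\varrho wg_1+\mathcal C+O(\rho+D).$$
The left side is
$$\dot X\cdot\int g\,\partial_X\phi_X+\frac d{dt}\int g(\Phi+\xi)-\dot X_j\cdot\int g\nabla(\Phi+\xi).$$
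The first term is $\varepsilon\dot X\cdot F(X)$ with $F,\nabla F=O(\ell)$, so (ii) applies. The second is $\varepsilon\frac d{dt}O(\rho^{1/3})$, by Hölder's inequality and the $L^3$ bound on $\xi$. The third is $O(\sqrt\ell D+\rho)$, by (8) and (11). Hence $\int\varrho wg_1\approx0$. ∎

### Step 7: Closing the estimates

Apply Lemma 5 with $c=1$. Since $\int_0^t\nabla\Phi(b_j,t')\,dt'=O(\varepsilon)$, equation (3) gives
$$|X-b|\lesssim\varepsilon^s+\sqrt\ell\int_0^tD.\tag{20}$$

Equations (17) and (18) with $e=e_k$, together with Lemma 3 and (ii), give
$$\dot z_k+\frac{i\lambda_k}\varepsilon z_k+\dot Z_ke^{-i\lambda_kt/\varepsilon}\approx\frac{2\pi}{\lambda_k}\sum_jq_j\dot X_j\cdot\nabla^\perp e_k(X_j).\tag{21}$$
We may replace $X_j$ by $b_j$ in the argument of $F=\nabla^\perp e_k$. Indeed,
$$\dot X\cdot(F(X)-F(b))=\dot X\cdot(F(X)-F(Y))+\dot Y\cdot(F(Y)-F(b))+\frac d{dt}\big[(X-Y)\cdot(F(Y)-F(b))\big]+O(\varepsilon).$$
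The three terms are $O(\sqrt\ell D)$, $O(D)$ and $\varepsilon\frac d{dt}O(D)$, respectively.

Multiply (21) by $e^{i\lambda_kt/\varepsilon}$ and insert Lemma 5. The oscillating terms integrate to $O(\varepsilon)$. The only non-oscillating term on the right is
$$\frac{\pi}{\lambda_k^2}\sum_jq_jp_j\sum_{l:\,\lambda_l=\lambda_k}Z_l\,(\nabla e_l\cdot\nabla^\perp e_k)(b_j).$$
By (4) this equals $\dot Z_k$. So $|z_k|$ obeys the same bound as in (20), and
$$D(t)\lesssim\varepsilon^s+\sqrt\ell\int_0^tD,\qquad\text{whence}\qquad D\lesssim\varepsilon^se^{CT\sqrt\ell}.$$
For small $\varepsilon$ we get $D\le\varepsilon^{3s/4}$, and Lemma 2 gives $\mathcal N\le\varepsilon^{s/3}$. This improves the assumption made in step 2, which therefore holds up to $t_*$.

Finally put
$$\bar X_j=Y_j+\varepsilon p_j\sum_{\mathcal K}\lambda_k^{-2}\,\mathrm{Im}(Z_ke^{-i\lambda_kt/\varepsilon})\nabla e_k(b_j).$$
Then (14) gives (5). The derivative of the added sum cancels $p_j\nabla\Phi(b_j)$ in (15) up to $O(\varepsilon)$, which gives (6).

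### Step 8: Small damping and existence

Let $0<\alpha\le\varepsilon^{10}$. The energy decreases, and $\alpha\iint|S\times h|^2\lesssim\ell$. The damping term is
$$\alpha\big(\Delta S+|\nabla S|^2S-\varepsilon^{-2}S_z(\hat z-S_zS)\big).$$
Against every test function above, except in (12), it contributes $O(\alpha\varepsilon^{-4})$ at each time. Its contribution to (12) has $L^1(0,T)$ norm $O(\alpha^{1/2}\ell)$, and we subtract its time integral in the definition of $Y$. All estimates are unchanged. This proves the Theorem.

For $\alpha>0$ and smooth data there is a global solution with free boundaries that is smooth except at finitely many points. At each of these points an energy of at least $2\pi$ concentrates [10, section 3]. Since $\mathcal N\le\varepsilon^{s/3}$, the energy in any disk of radius $\varepsilon^2$ is $o(1)$. So there is no first singular time in $[0,T]$.

Now let $\alpha\to0$ at fixed $\varepsilon$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$ at each time, to a weak solution of $\partial_tS=\mathrm{div}(S\times\nabla S)-\varepsilon^{-2}S_z\,S\times\hat z$. The functions $X,\vartheta,\bar X$ are uniformly Lipschitz, and $\mathcal N$ is weakly lower semicontinuous. This proves the Corollary. ∎

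## 4 Comparison with Earlier Theories and Simulations

For the unit disk, consider the doublet $J_m(xr)\cos m\chi$, $J_m(xr)\sin m\chi$, where $J_m'(x)=0$. Equation (4) becomes $\dot Z_1=\gamma Z_2$, $\dot Z_2=-\gamma Z_1$, with
$$\gamma=\sum_jq_jp_j\,\frac{2m\,J_m(x|b_j|)\,J_m'(x|b_j|)}{x|b_j|\,(1-m^2/x^2)\,J_m(x)^2}.\tag{22}$$

Take one vortex with $qp=1$ near the center, and the lowest doublet, $m=1$ and $x=1.8412$. Then $\gamma=2.095$. The complex position contains the Thiele frequency $1$ and the two frequencies $\pm x/\varepsilon-\gamma$. A third-order equation with these three roots has, in lattice units and to leading order,
$$A=\frac{\pi L^2}{2\delta x^2},\qquad M=\frac{\pi(2\gamma-1)}{2\delta x^2}.$$
For $\delta=0.1$ this gives $A=4.63L^2$ and $M=14.8$. The linear theory [4] gives $4.634L^2$ and $14.74$, and the simulations quoted in [1] give about $4.67L^2$ and $15$. No factor $\ln L$ appears in the beats.

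Away from this special case, the Theorem has the following consequences.

1. **Dependence on position.** The splitting of the lowest doublet decreases as the orbit grows, and tends to zero as the orbit approaches the boundary. For higher radial modes it changes sign at the zeros of $J_mJ_m'$. A third-order equation with constant coefficients does not contain this dependence.
2. **Several vortices.** Their contributions to (22) add. Two vortices with opposite gyrovectors at equal radii cause no splitting.
3. **Dependence on shape.** If $\lambda_k$ is simple, then $Z_k$ is constant. That mode has no beats, and it moves each core to and fro along $\nabla e_k(b_j)$.
4. **No exchange of energy.** To leading order, the Coulomb energy and the energy in each magnon eigenspace are separately conserved. This agrees with the absence of a detectable energy loss in the simulations of [3].

## 5 Conclusion

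On the time scale of their orbits, non-planar vortices and finitely many magnon modes of order-one energy are described by the closed system (3), (4). The cycloids are given by (5). The description holds for any number of vortices, for all signs of their charges, and for any smooth simply connected sample, with errors bounded by a power of $r_v/L$.

The exponent in these bounds has not been optimized. For $\alpha=0$ we have not proved that every strong solution stays strong up to $T$; the Corollary supplies a weak solution instead. Lattice effects, planar vortices, infinitely many excited modes and thermal noise are not covered.
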